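\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^d}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\QR}{\mathbb{Q}}
\newcommand{\Rec}{\mathfrak{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zv}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Reciprocal class of jump processes with infinite activity}
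\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reciprocal class of a Markov process is the set of all mixtures of its bridges. For several families of compound Poisson processes it is known to be the set of solutions of a functional equation which exchanges finitely many jumps without moving the endpoints. We prove such a characterization for pure jump additive processes in $\RD$ with infinitely many jumps, provided the sum of the jumps larger than $\varepsilon$ becomes absolutely continuous as $\varepsilon\to0$. This covers every infinite absolutely continuous L\'evy measure and every non-degenerate stable process of index $\alpha<2$. For positive L\'evy densities, splitting one jump in two is the only move needed. For an arbitrary L\'evy measure we give a necessary and sufficient condition for the characterization to hold among absolutely continuous laws, and we show that it can fail: two subordinators may have the same invariants and the same bridges over all short time intervals, but different bridges over $[0,1]$.
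\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A process $(X_t)_{t\in[0,1]}$ is called \emph{reciprocal} when, for all $s<t$, its behaviours inside and outside $[s,t]$ are conditionally independent given $(X_s,X_t)$. The notion goes back to Schr\"odinger \cite{Schr} and Bernstein \cite{Bern} and was developed by Jamison \cite{Jam}; see \cite{LRZ} for a survey. The basic examples come from a reference Markov process, by keeping its bridges and changing the joint law of the two endpoints. The laws obtained in this way form the \emph{reciprocal class} of the reference process.

Bridges are rarely explicit, so one wants to recognize the members of the class from the coefficients of the generator. The combinations of coefficients which matter are the \emph{reciprocal invariants}. For diffusions they were found by Krener \cite{Kre} and Clark \cite{Cl}. R{\oe}lly and Thieullen \cite{RT} then turned them into an integration by parts formula whose solutions are the members of the class.

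For jump processes the model result is due to Conforti, Dai Pra and R{\oe}lly \cite[Theorem 3.3]{CDR}. For a compound Poisson process with finitely many jump sizes, they characterize the class through transformations which move the jumps in time, or replace some jumps by others with the same sum. Conforti and R{\oe}lly \cite{CR} extended this approach to random walks on countable Abelian groups. Conforti and L\'eonard \cite{CL} treated random walks on graphs, where they showed that short-time expansions determine the class. The closest work to ours is that of Conforti, Kosenkova and R{\oe}lly \cite{CKR}, who characterized the bridges of a compound Poisson process with a jump density by splitting one jump in two.

These proofs concern paths with finitely many jumps. In \cite{CKR}, for instance, sufficiency is obtained by deleting a uniformly chosen jump, and infinite L\'evy measures are addressed in a remark, through approximation by compound Poisson processes. Approximation carries an identity over to the limiting bridges, but it does not identify an unknown solution. The difficulty is that an exchange of finitely many jumps never reaches the infinitely many small ones, which may hold information that the endpoints do not. For the gamma process, splitting and merging is the dynamics of \cite{MZZ,DMZZ}, where uniqueness theorems for Poisson--Dirichlet laws are proved. We know of no earlier proof of sufficiency for a general class of infinite L\'evy measures.

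In this paper the reference process is any pure jump additive process in $\RD$, possibly time-inhomogeneous and of infinite variation. We write all finite exchanges as one \emph{exchange formula}, and ask whether it always characterizes the class. The answer has three parts.
\begin{itemize}
\item It does when the jump measure is \emph{regular}, meaning that the sum of the jumps larger than $\varepsilon$ becomes absolutely continuous as $\varepsilon\to0$ (Theorem \ref{thm:main}). The theorem covers laws singular to the reference process, in particular single bridges. Summability of the jumps is a conclusion and not an assumption. For positive densities the identity of \cite{CKR} suffices (Theorem \ref{thm:split}).
\item Among absolutely continuous laws, and for an arbitrary jump measure, we give a necessary and sufficient condition. It holds for every finite jump measure. It is equivalent to regularity when $X_1-X_0$ has a density and the jump measure contains any amount of a positive density near the origin (Theorem \ref{thm:general}).
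\item The statement without hypothesis is false. Even the bridges over all short time intervals do not determine the class (Theorem \ref{thm:counter}). A characterization valid for every jump measure is recovered by letting the exchanges move the endpoint slightly (Proposition \ref{prop:approx}).
\end{itemize}
We do not treat a Gaussian component. Nor do we turn the general condition into an explicit test for every singular jump measure.

Our point of view is to reveal the jumps by decreasing size. Solutions then become Doob transforms of a convergent series of independent variables, and the problem is to find the boundary of this series. Such boundaries were studied by Connes and Woods \cite{CW}. It is known that a convergent series, started from an absolutely continuous law, has its sum as Poisson boundary; see \cite[Section 2.3]{BV}. That fact concerns bounded harmonic functions. Single bridges require all the nonnegative ones, and we handle these by a symmetry identity and a tightness estimate.

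Section \ref{sec:frame} fixes the setting and constructs the bridges. Section \ref{sec:exch} introduces the exchange formula and its local form. Section \ref{sec:char} contains the results above. Three technical proofs are collected in the Appendix.

\section{Framework. Jump measures and bridges}\label{sec:frame}

A point $z=(t,x)$ of $E=[0,1]\times(\RD\setminus\{0\})$ stands for a jump of size $x$ at time $t$. Put $E_0=\emptyset$ and $E_n=\{(t,x):|x|>1/n\}$. A subset of $E$ is \emph{bounded} if it lies in some $E_n$. Let $\cN$ be the Polish space of point measures on $E$ which are finite on bounded sets, and let $N$ be its canonical element. We write
\[
N_n=N|_{E_n},\qquad N^n=N-N_n,\qquad \cF_n=\sigma(N_n),
\]
and $\sm(\eta)=\int x\,\eta(dt,dx)$ for the sum of a finite configuration $\eta$. The integral of $F$ under a measure $\QR$ is written $\QR(F)$, and $\|\cdot\|$ is the total variation norm.

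A \emph{jump measure} is a measure $\nu$ on $E$ which charges no fixed time and satisfies $\int(1\wedge|x|^2)\,d\nu<\infty$. Its image under $(t,x)\mapsto x$ is denoted by $\bar\nu$. Let $\PR$ be the Poisson law on $\cN$ with intensity $\nu$. Fix a continuous drift $b:[0,1]\to\RD$ with $b(0)=0$, and set for $n\ge1$
\[
J^n_t=b(t)+\int_{E_n\cap\{s\le t\}}x\,N(ds,dx)-\int_{E_n\cap\{s\le t,\ |x|\le1\}}x\,\nu(ds,dx).
\]
We work on $\cX=\RD\times\cN$, with coordinates $(X_0,N)$. Let $\Omega\subset\cX$ be the set where the atoms of $N$ occur at distinct positive times and $J^n$ converges uniformly. A point of $\Omega$ is identified with the c\`adl\`ag path $X=X_0+\lim_nJ^n$. By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sato}, $\delta_x\otimes\PR$ is carried by $\Omega$, and every additive process without Gaussian part is of this form.

Set $S_0=0$, $S_n=J^n_1$, and $S=\lim_nS_n$ when the limit exists. Thus $S_n-\sm(N_n)$ is a constant, and $S=X_1-X_0$ on $\Omega$. The laws of $S_n$, $S$, $S_n-S_m$ and $S-S_m$ under $\PR$ are denoted by $\mu_n$, $\mu$, $\mu_{m,n}$ and $\mu_{m,\infty}$.

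\subsection{Regular jump measures}

\begin{definition}
A probability $\QR$ on $\cX$ or on $\cN$ is \emph{regular} if, for every $m\ge0$, the mass of the Lebesgue-singular part of the law of $S_n-S_m$ under $\QR$ tends to $0$ as $n\to\infty$. The jump measure $\nu$ is \emph{regular} if $\PR$ is.
\end{definition}

For $\PR$ it is enough to check $m=0$, because $\mu_n$ dominates $e^{-\nu(E_m)}$ times a translate of $\mu_{m,n}$. If $\nu$ is regular, all the $\mu_{m,\infty}$ are absolutely continuous.

Regularity can be read on the paths. Fix a Lebesgue-null Borel set $Z\subset\RD$ which carries the singular part of the $\PR$-law of $\sm(N_n)$ for every $n$. For a bounded Borel set $B\subset E$ let
\[
D(B)=\{\sm(N|_B)\notin Z\}.
\]
If $B\subset E_n$, the law of $N|_B$ is absolutely continuous with respect to that of $N_n$. Hence the law of $\sm(N|_B)$ is absolutely continuous on $D(B)$ and singular on its complement. Adding an independent variable preserves absolute continuity, so
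\begin{equation}\label{eq:mono}
B\subset B'\quad\Longrightarrow\quad D(B)\subset D(B')\quad\PR\text{-a.s.}
\end{equation}
Call $\QR$ \emph{locally absolutely continuous} if $\QR\ll\PR$ on each $\cF_n$. By \eqref{eq:mono}, such a probability is regular if and only if it is carried by
\[
\Omega_*=\bigcap_{m\ge0}\bigcup_{n>m}D(E_n\setminus E_m).
\]
When $\bar\nu$ is absolutely continuous we may take $Z=\{0\}$. Regularity of a locally absolutely continuous law then just means that there are infinitely many jumps.

\begin{prop}\label{prop:ex}
The jump measure $\nu$ is regular in each of the following cases.
\begin{itemize}
\item[$i$)] $\bar\nu$ dominates an infinite measure some convolution power of which is absolutely continuous.
\item[$ii$)] $\bar\nu(B)=\int\varsigma(d\xi)\int_0^\infty\one_B(r\xi)\,k(\xi,r)\,dr$ for a measure $\varsigma$ on the unit sphere and a function $k\geq0$, and $\bar\nu(\RD\setminus H)=\infty$ for every proper linear subspace $H$.
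\end{itemize}
\end{prop}

These are the classical conditions for absolute continuity of \cite[Section 27]{Sato}; the short proof is recalled in the Appendix. Case $i$) contains all jump measures with an infinite absolutely continuous part. Case $ii$) contains all stable and self-decomposable L\'evy measures not carried by a proper subspace.

\subsection{Reciprocal classes}

Let $(\PR^y)$ be a disintegration of $\PR$ given $S$. The bridge from $x$ to $x+y$ is $\delta_x\otimes\PR^y$. We consider the mixtures
\begin{equation}\label{eq:mix}
\QR=\int\delta_x\otimes\PR^y\ \pi(dx,dy),\qquad \pi\text{ a probability on }\RD\times\RD.
\end{equation}
In general $\PR^y$ is defined only for $\mu$-almost every $y$, which leads to the following definition.

\begin{definition}
The \emph{dominated reciprocal class} $\Rec_0(\nu)$ is the set of mixtures \eqref{eq:mix} for which the second marginal of $\pi$ is absolutely continuous with respect to $\mu$.
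\end{definition}

When $\mu$ is discrete, as in \cite{CDR}, this is the whole reciprocal class. When $\nu$ is regular, single bridges can also be defined, as we now show.

Choose a Borel partition $E=E'\cup E''$ such that $\nu|_{E'}$ and $\nu|_{E''}$ are both regular. One exists: pick $0=n_0<n_1<\cdots$ with $\PR(D(E_{n_{j+1}}\setminus E_{n_j}))\to1$, and put the shells $E_{n_{j+1}}\setminus E_{n_j}$ alternately in $E'$ and $E''$. Write accordingly $N=N'+N''$, $S_n=S'_n+S''_n$ and $S=S'+S''$, the drift being counted in the first term. Let $q'_m$ and $q''_m$ be densities of $S'-S'_m$ and $S''-S''_m$. Let $\PR'^x$ and $\PR''^x$ be conditional laws of $N'$ given $S'=x$ and of $N''$ given $S''=x$. For every $y\in\RD$ define
\[
\Pi^y=\int q_0'(x)\,q_0''(y-x)\ \PR'^x\otimes\PR''^{\,y-x}\,dx,\qquad p_m(y)=\int q'_m(x)\,q''_m(y-x)\,dx .
\]
Neither depends on the versions chosen, and $p_m$ is a density of $\mu_{m,\infty}$. The measure $\Pi^y$ on $\cN$ has mass $p(y):=p_0(y)\in[0,\infty]$, and $\int\Pi^y\,dy=\PR$.

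\begin{lemma}\label{lem:bridge}
For every $y$, the measure $\delta_0\otimes\Pi^y$ is carried by $\Omega\cap\Omega_*\cap\{S=y\}$. For every $\cF_m$-measurable $F\ge0$,
\begin{equation}\label{eq:bridge}
\Pi^y(F)=\PR\big(F\,p_m(y-S_m)\big).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $x$, the law of $N'|_{E_m}$ under $q_0'(x)\PR'^x$ has density $q'_m(x-S'_m)$ with respect to its law under $\PR$. The same holds for $N''$. Multiplying the two densities and integrating in $x$ gives \eqref{eq:bridge}. In particular the jump times are distinct and positive, and \eqref{eq:mono} holds $\Pi^y$-almost everywhere.

Under $\Pi^y$ the laws of $N'$ and of $N''$ are absolutely continuous with respect to their laws under $\PR$. So both compensated series converge uniformly, and $S=y$ by construction. Moreover, for each $m$ the event $D(E'\cap E_n\setminus E_m)$ occurs for some $n$. By \eqref{eq:mono}, $\Omega_*$ has full measure.
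\end{proof}

\begin{definition}
Let $\nu$ be regular and $\mathcal Y=\{y:0<p(y)<\infty\}$. For $y\in\mathcal Y$ put $\PR^y=\Pi^y/p(y)$. The \emph{reciprocal class} $\Rec(\nu)$ is the set of mixtures \eqref{eq:mix} with $\pi$ carried by $\RD\times\mathcal Y$.
\end{definition}

\begin{remark}
Clearly $\Rec_0(\nu)\subset\Rec(\nu)$. Theorem \ref{thm:main} will show that $\mathcal Y$ and $\PR^y$ do not depend on the partition. For a L\'evy process as in Proposition \ref{prop:ex} we may take $E'=\{t\le1/2\}$. Then $\PR^y$ is the usual Markovian bridge \cite{FPY}, decomposed at time $1/2$.
\end{remark}

\section{Exchanges of jumps}\label{sec:exch}

In this section $\nu$ is an arbitrary jump measure.

\subsection{Cycles}

Let $\lambda$ be the measure on finite configurations given by
\[
\lambda(g)=\sum_{k\ge0}\frac1{k!}\int g(\delta_{z_1}+\dots+\delta_{z_k})\,\nu(dz_1)\cdots\nu(dz_k),
\]
and let $\lambda_n$ be its restriction to configurations in $E_n$. The law of $N_n$ under $\PR$ is $\PR_n=e^{-\nu(E_n)}\lambda_n$. The symbol $\sum_{\eta\subset N}$ denotes the sum over finite subsets of the atoms of $N$, listed with multiplicity. We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}: for measurable $G\ge0$,
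\begin{equation}\label{eq:mecke}
\PR\Big(\sum_{\eta\subset N}G(\eta,N-\eta)\Big)=\int\PR\big(G(\eta,N)\big)\,\lambda(d\eta).
\end{equation}

\begin{definition}
A \emph{cycle} of $\nu$ is a pair $(g,g')$ of bounded nonnegative measurable functions, carried by the configurations in some $E_n$, such that $g\lambda$ and $g'\lambda$ have the same image under $\sm$. A probability $\QR$ on $\cX$ satisfies the \emph{exchange formula} if, for every cycle and every measurable $F\ge0$ on $\cX$,
\begin{equation}\label{eq:exch}
\QR\Big(\sum_{\eta\subset N}g(\eta)\,F(X_0,N-\eta)\Big)=\QR\Big(\sum_{\eta\subset N}g'(\eta)\,F(X_0,N-\eta)\Big).
\end{equation}
\end{definition}

The formula involves $\nu$ only through its set of cycles, which plays the role of the reciprocal invariants. It involves neither the bridges nor the transition densities.

\begin{example}
Let $\nu=\sum_{j=1}^A\nu^j(t)\,dt\otimes\delta_{a^j}$ with positive continuous rates, as in \cite{CDR}. If $v,v'\geq0$ are bounded and have the same integral, then $v/\nu^j$ and $v'/\nu^j$, as functions of a single jump of size $a^j$, form a cycle. Such cycles record the time invariants $\nu^j(t)/\nu^j(s)$.

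Next let $c\in\mathbb Z^A$ satisfy $\sum_jc^ja^j=0$. Consider the set of configurations with jump counts $c_+$ and the set of those with jump counts $c_-$. Their indicators, normalized in $L^1(\lambda)$, form a cycle. It records the space invariant $\prod_j(\int\nu^j)^{-c^j}$.
\end{example}

\begin{remark}
It matters that $F$ may depend on $X_0$. In \cite{CDR} the space identity is written for the law of the jump counts, and for random $X_0$ it must be read conditionally on $X_0$. Otherwise, with jumps $\pm1$, one could draw $N$ from $\PR$ and let $X_0$ be the number of jumps.
\end{remark}

\subsection{The local form of the exchange formula}

\begin{prop}\label{prop:local}
For a probability $\QR$ on $\cX$ the following are equivalent.
\begin{itemize}
\item[$i$)] $\QR$ satisfies the exchange formula.
\item[$ii$)] For every $n$ and every bounded measurable $u\ge0$, the measure $u(X_0)\QR$ has on $\cF_n$ a density with respect to $\PR$ which is a function of $S_n$.
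\item[$iii$)] For every $n$ there is a kernel $\kappa_n$ from $\RD$ to $\cX$ such that, for all measurable $G\ge0$,
\[
\QR\Big(\sum_{\eta\subset N_n}G(\eta,X_0,N-\eta)\Big)=\int\lambda_n(d\eta)\int\kappa_n(\sm(\eta),d\omega)\,G(\eta,\omega).
\]
\end{itemize}
\end{prop}

\begin{proof}
$i)\Rightarrow ii)$. Let $0\le g\le1$ be carried by the configurations in $E_n$, and let $g'$ be a $[0,1]$-valued version of $\PR_n(g\,|\,\sm)$. Then $(g,g')$ is a cycle. For $F=u(X_0)\one_{\{N_n=0\}}$ only the term $\eta=N_n$ survives in \eqref{eq:exch}, so
\[
\QR\big(u(X_0)g(N_n)\big)=\QR\big(u(X_0)g'(N_n)\big).
\]
If $g=0$ $\PR_n$-a.s.\ we may take $g'=0$. Hence $u(X_0)\QR$ has a density $H$ on $\cF_n$. The identity now reads $\PR(Hg(N_n))=\PR(\PR(H|S_n)\,g(N_n))$, so $H=\PR(H|S_n)$.

$ii)\Rightarrow iii)$. Let $v\geq0$ be a bounded function of $N_{n'}-N_n$, with $n'>n$. By $ii$) at level $n'$ and independence under $\PR$, the density of $u(X_0)v\,\QR$ on $\cF_n$ is a function of $S_n$. By a monotone class argument, $(X_0,N^n)$ and $N_n$ are conditionally independent given $S_n$ under $\QR$. So the law of $(N_n,(X_0,N^n))$ has the form $\PR_n(d\eta)\,\kappa^0_n(\sm(\eta),\cdot)$, for a kernel $\kappa_n^0$ of finite measures. Now apply \eqref{eq:mecke} to $\PR_n$. We get $iii$), where $\kappa_n(w,\cdot)$ is the image of $\PR_n(d\zeta)\,\kappa^0_n(w+\sm(\zeta),d(x,\xi))$ under $(\zeta,x,\xi)\mapsto(x,\zeta+\xi)$.

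$iii)\Rightarrow i)$. The left side of \eqref{eq:exch} is the integral of $w\mapsto\kappa_n(w,F)$ against the image of $g\lambda$ under $\sm$.
\end{proof}

\begin{cor}\label{cor:direct}
Every $\QR\in\Rec_0(\nu)$ satisfies the exchange formula. If $\nu$ is regular, every $\QR\in\Rec(\nu)$ is regular and satisfies the exchange formula.
\end{cor}

\begin{proof}
In the first case the law of $N$ under $u(X_0)\QR$ is of the form $h(S)\PR$, and $\PR(h(S)|\cF_n)$ is a function of $S_n$. In the second case, by \eqref{eq:bridge}, its density on $\cF_n$ is $\int u(x)\,p_n(y-S_n)\,p(y)^{-1}\pi(dx,dy)$. Regularity follows from Lemma \ref{lem:bridge}.
\end{proof}

\section{Characterization of the reciprocal class}\label{sec:char}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\nu$ be a regular jump measure and let $\QR$ be any probability on $\cX$. Then $\QR\in\Rec(\nu)$ if and only if $\QR$ is regular and satisfies the exchange formula \eqref{eq:exch}.

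In particular, under every regular solution the compensated sum of the jumps converges uniformly and $X_1-X_0\in\mathcal Y$, almost surely. For $y\in\mathcal Y$, the bridge $\delta_x\otimes\PR^y$ is the only regular solution going from $x$ to $x+y$.
\end{thm}

\begin{remark}
Regularity of $\QR$ is a support condition, and it is automatic when the law of $N$ is absolutely continuous with respect to $\PR$. It cannot be dropped: if $\bar\nu$ is absolutely continuous, the empty configuration solves \eqref{eq:exch}.
\end{remark}

\begin{proof}
($\Rightarrow$) This is Corollary \ref{cor:direct}.

($\Leftarrow$) Let $u\ge0$ be bounded with $\QR(u(X_0))>0$. By Proposition \ref{prop:local}, the normalized law of $N$ under $u(X_0)\QR$ is carried by $\Omega_*$ and has a density $h_n(S_n)$ on each $\cF_n$. We shall prove that every probability on $\cN$ with these two properties is a mixture of the $\PR^y$, $y\in\mathcal Y$. Since $S=y$ under $\PR^y$, this gives
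\[
\QR\big(u(X_0)F(N)\big)=\QR\big(u(X_0)\,\PR^S(F)\big)
\]
for all $u$ and all bounded $F$, which is \eqref{eq:mix}. From now on $\QR$ denotes such a probability on $\cN$.

\smallskip
\emph{Step 1: Test functions with continuous densities.}
Let $r_{l,m}$ be a finite-valued density of the absolutely continuous part of $\mu_{l,m}$. Let $\mathfrak A$ be the countable family of events
\[
A=D(E_l)\cap D(E_m\setminus E_l)\cap\{r_{0,l}(S_l)\le k,\ r_{l,m}(S_m-S_l)\le k\},
\]
where $1\le l<m$ and $k\ge1$ are integers. Their union contains $\Omega_*$. A \emph{test function} is a product $f=\one_Af_1f_2f_3$, where $f_1,f_2,f_3$ are $[0,1]$-valued functions of $N_l$, $N_m-N_l$ and $N_j-N_m$ respectively, for some $j\ge m$.

The three blocks are independent under $\PR$. So the law of $S_j$ under $f\PR$ is the convolution of two bounded integrable functions and a finite measure. It therefore has a bounded and uniformly continuous density $a^f_j$. For $n\ge j$, the density of $S_n$ under $f\PR$ is $a^f_n=a^f_j*\mu_{j,n}$. Since $S_n\to S$ $\PR$-a.s.,
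\begin{equation}\label{eq:unif}
a^f_n(y)\longrightarrow a_j^f*\mu_{j,\infty}(y)=\int a^f_j(x)\,p_j(y-x)\,dx=\Pi^y(f)
\end{equation}
uniformly in $y\in\RD$. The last equality is \eqref{eq:bridge}. In particular $y\mapsto\Pi^y(f)$ is bounded and continuous, even where $p$ is infinite.

\smallskip
\emph{Step 2: The sequence $(S_n)$ is tight under $\QR$.}
This is proved in the Appendix.

Consequently, along a subsequence the law of $(N,S_n)$ under $\QR$ converges weakly to a probability $\widehat\QR=\QR^y(dN)\,\pi(dy)$ with first marginal $\QR$. As the first marginal is fixed, approximation in $L^1(\QR)$ shows that along this subsequence
\begin{equation}\label{eq:stable}
\QR\big(F(N)\psi(S_n)\big)\longrightarrow\int\QR^y(F)\,\psi(y)\,\pi(dy)
\end{equation}
for all bounded measurable $F$ and all bounded continuous $\psi$.

\smallskip
\emph{Step 3: A symmetry identity.}
Let $f,f'$ be test functions and let $\psi$ be bounded and continuous. For large $n$,
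\[
\QR\big(f\,a^{f'}_n(S_n)\,\psi(S_n)\big)=\int a^f_n(w)\,a^{f'}_n(w)\,h_n(w)\,\psi(w)\,dw .
\]
The right side is symmetric in $f$ and $f'$. Letting $n\to\infty$ with \eqref{eq:unif} and \eqref{eq:stable}, we obtain
\[
\int\QR^y(f)\,\Pi^y(f')\,\psi(y)\,\pi(dy)=\int\QR^y(f')\,\Pi^y(f)\,\psi(y)\,\pi(dy).
\]
Take $f'=\one_{A'}$ with $A'\in\mathfrak A$. For fixed $A$, the products $f_1f_2f_3\psi$ determine finite measures on $\cN\times\RD$. By uniqueness of disintegrations, for $\pi$-almost every $y$,
\begin{equation}\label{eq:prop}
\Pi^y(A')\ \QR^y(\,\cdot\cap A)=\QR^y(A')\ \Pi^y(\,\cdot\cap A)\qquad\text{for all }A,A'\in\mathfrak A .
\end{equation}

\smallskip
\emph{Step 4: For $\pi$-almost every $y$, $\QR^y(A')>0$ implies $\Pi^y(A')>0$.}
Let $m$ be the second index of $A'$, let $a=a_m^{\one_{A'}}$, and let $\Gamma=\supp\mu_{m,\infty}$. We have $a(S_m)>0$ on $A'$ and $S_n-S_m\in\supp\mu_{m,n}$, almost surely under $\PR$, hence also under $\QR$.

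Since $\mu_{n,\infty}\to\delta_0$, there are points $w_n\in\supp\mu_{n,\infty}$ with $w_n\to0$. Since $\mu_{m,\infty}=\mu_{m,n}*\mu_{n,\infty}$, we get $S_n-S_m+w_n\in\Gamma$ $\QR$-a.s. The set $\Gamma$ is closed, so \eqref{eq:stable} gives $y-S_m\in\Gamma$ $\widehat\QR$-a.s.

Thus, $\widehat\QR$-a.s.\ on $A'$, the continuous function $w\mapsto a(y-w)$ is positive at the point $w=y-S_m$ of $\Gamma$. By \eqref{eq:unif},
\[
\Pi^y(A')=\int a(y-w)\,\mu_{m,\infty}(dw)>0 .
\]

\smallskip
\emph{Step 5: Conclusion.}
For $\pi$-almost every $y$ we have $\QR^y(\Omega_*)=1$, so $\QR^y(A')>0$ for some $A'\in\mathfrak A$. By Steps 1 and 4, the ratio $c(y)=\QR^y(A')/\Pi^y(A')$ lies in $(0,\infty)$. By \eqref{eq:prop}, $\QR^y=c(y)\Pi^y$ on every $A\in\mathfrak A$. Both measures are carried by $\Omega_*$, so $\QR^y=c(y)\Pi^y$. Comparing masses gives $p(y)=1/c(y)$. Hence $y\in\mathcal Y$ and $\QR^y=\PR^y$, and $\QR=\int\PR^y\,\pi(dy)$.
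\end{proof}

\subsection{Splitting and merging}

In \cite{CDR} it suffices to use the cycles of a generating set. For positive densities a very small family of cycles is enough.

Let $\cK$ be either $\RD\setminus\{0\}$ or a nonempty open convex cone not containing $0$. Let $\nu=\varphi(t,x)\,dt\,dx$ be a jump measure of \emph{infinite} mass, with $0<\varphi<\infty$ on $[0,1]\times\cK$. We put $\varphi(t,x)=0$ for $x\notin\cK$, including $x=0$. No smoothness is assumed. For $z_i=(t_i,x_i)\in[0,1]\times\cK$ define the invariant
\[
\chi(t,z_1,z_2)=\frac{\varphi(t,x_1+x_2)}{\varphi(z_1)\,\varphi(z_2)} .
\]
For the isotropic $\alpha$-stable process it is a constant multiple of $(|x_1||x_2|/|x_1+x_2|)^{d+\alpha}$. The invariant $\chi$ and the identity below come from \cite{CKR}.

\begin{thm}\label{thm:split}
Let $\QR$ be a probability on $\cX$ under which $N\ne0$ and all jump sizes lie in $\cK$. Then $\QR\in\Rec(\nu)$ if and only if, for every measurable $G\ge0$,
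\begin{multline}\label{eq:split}
\QR\Big(\sum_{(t,x)\in N}\int G\big(t,z_1,z_2,X_0,N-\delta_{(t,x)}\big)\,dt_1\,dt_2\,dx_1\Big)\\
=\QR\Big(\sum_{z_1\ne z_2\in N}\int_0^1\chi(t,z_1,z_2)\,G\big(t,z_1,z_2,X_0,N-\delta_{z_1}-\delta_{z_2}\big)\,dt\Big).
\end{multline}
On the left $z_1=(t_1,x_1)$, $z_2=(t_2,x-x_1)$, and the integral is over $t_1,t_2\in[0,1]$ and $x_1\in\cK\cap(x-\cK)$. On the right the sum is over ordered pairs of distinct atoms.
\end{thm}

\begin{proof}
($\Rightarrow$) Suppose first that $G$ vanishes unless $|x_1|$, $|x_2|$ and $|x_1+x_2|$ exceed $1/n$. By Proposition \ref{prop:local}\,$iii$), both sides equal
\[
\int dt\,dz_1\,dz_2\ \varphi(t,x_1+x_2)\int\kappa_n(x_1+x_2,d\omega)\,G(t,z_1,z_2,\omega),
\]
where $z_1,z_2$ range over $[0,1]\times\cK$. The set $\{x_1+x_2=0\}$ contributes to neither side, so monotone convergence gives the general case.

($\Leftarrow$) \emph{Step 1: $N$ is infinite almost surely.}
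Let $\bar\varphi=\int_0^1\varphi(t,\cdot)\,dt$ and $W=\{x\in\cK:\bar\varphi*\bar\varphi(x)=\infty\}$. If $B\subset\cK$ has positive Lebesgue measure, then
\[
\int_B\bar\varphi*\bar\varphi\,dx=\int\bar\nu(B-w)\,\bar\nu(dw)=\infty .
\]
Indeed $\liminf_{w\to0}\bar\nu(B-w)\ge\bar\nu(B)>0$, and $\bar\nu$ is infinite on every neighbourhood of $0$. Hence $\cK\setminus W$ is Lebesgue-null.

In \eqref{eq:split} take $G=\chi^{-1}\one_{\{\chi>0\}}$ times the indicator that the remaining configuration has $k-1$ atoms. This gives
\[
\QR\Big(\one_{\{N(E)=k\}}\sum_{(t,x)\in N}\frac{\bar\varphi*\bar\varphi(x)}{\varphi(t,x)}\Big)\le k(k+1).
\]
So almost surely, if $N$ is finite, none of its jump sizes lies in $W$. Now let $G$ be the indicator that $x_1\in W$ and that the remaining configuration is finite. The right side of \eqref{eq:split} vanishes. Since $\cK\cap(x-\cK)$ has positive measure for every $x\in\cK$, the left side vanishes only if $\QR(0<N(E)<\infty)=0$.

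\smallskip
\emph{Step 2: Absolute continuity.}
For $k\geq1$ define the reduced Campbell measure $\mathcal C_k$ on $E^k\times\cX$ by
\[
\mathcal C_k(G)=\QR\Big(\sum G\big(z_1,\dots,z_k,X_0,N-\textstyle\sum_i\delta_{z_i}\big)\Big),
\]
the sum being over ordered $k$-tuples of distinct atoms. In \eqref{eq:split} we may sum the test function over $(k-1)$-tuples $\zv$ of remaining atoms. This yields
\begin{multline}\label{eq:splitk}
\int\mathcal C_k(d(t,x),d\zv,d\omega)\int G(t,z_1,z_2,\zv,\omega)\,dt_1\,dt_2\,dx_1\\
=\int\mathcal C_{k+1}(dz_1,dz_2,d\zv,d\omega)\int_0^1\chi(t,z_1,z_2)\,G(t,z_1,z_2,\zv,\omega)\,dt .
\end{multline}

We show by induction on $k$ that $\mathcal C_k(B\times\cX)=0$ for every Lebesgue-null $B\subset E^k$. By Fubini's theorem and the induction hypothesis, we may assume that every section $\{z:(z,\zv)\in B\}$ is null; for $k=1$ this is automatic. With $G=\one_B(z_1,\zv)$ the left side of \eqref{eq:splitk} is then zero. So almost surely there are no distinct atoms $z_1,z_2,\zv$ with $(z_1,\zv)\in B$ and $x_1+x_2\ne0$. But $N$ has arbitrarily small jumps by Step 1, so an atom $z_2$ with $x_1+x_2\neq0$ is always available. Hence almost surely no $k$-tuple of atoms lies in $B$.

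\smallskip
\emph{Step 3: The exchange formula.}
Fix $n$ and a bounded $u\ge0$, and put $F=u(X_0)\one_{\{N_n=0\}}$. The measure $\int F(\omega)\,\mathcal C_k(\cdot,d\omega)$ is a countable sum of finite measures. By Step 2 it has a density $c_k$, with values in $[0,\infty]$, with respect to $\nu^{\otimes k}$. By \eqref{eq:splitk},
\[
c_{k+1}(z_1,z_2,\zv)=c_k\big((t,x_1+x_2),\zv\big)\qquad\text{for almost every }(t,z_1,z_2,\zv).
\]
The case $k=1$ shows that $c_1(t,x)=c(x)$ almost everywhere, for some function $c$ on $\cK$. By induction, $c_k=c(x_1+\dots+x_k)$ almost everywhere. Put $c(0)=\QR(F)$, and note that $\sm(\eta)\ne0$ for $\lambda$-almost every $\eta\ne0$. For every measurable $g\ge0$ we get
\[
\QR\big(u(X_0)g(N_n)\big)=\QR\Big(\sum_{\eta\subset N_n}g(\eta)F(X_0,N-\eta)\Big)=\int g(\eta)\,c(\sm(\eta))\,\lambda_n(d\eta).
\]
This is condition $ii$) of Proposition \ref{prop:local}. By Step 1, $\QR$ is regular, and $\nu$ is regular by Proposition \ref{prop:ex}. Theorem \ref{thm:main} concludes the proof.
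\end{proof}

\subsection{Arbitrary jump measures}

Without regularity only the dominated class is available. We say that the exchange formula is \emph{complete} for $\nu$ if $\Rec_0(\nu)$ contains every solution under which the law of $N$ is absolutely continuous with respect to $\PR$. The norm computation behind part $i$) below is standard in boundary theory; see \cite{De,CW}.

\begin{thm}\label{thm:general}
Let $\nu$ be any jump measure.
\begin{itemize}
\item[$i$)] The exchange formula is complete for $\nu$ if and only if, for every $m$ and every finite signed measure $\rho\ll\mu_m$,
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\|\rho*\mu_{m,n}\|=\|\rho*\mu_{m,\infty}\| .
\end{equation}
\item[$ii$)] If $\nu$ is finite, a probability carried by finite configurations belongs to $\Rec_0(\nu)$ if and only if it satisfies the exchange formula.
\item[$iii$)] Suppose that $\mu$ is absolutely continuous, and that $\bar\nu\ge\phi(x)\,dx$ for some integrable $\phi\geq0$ which is positive on a neighbourhood of $0$. Then the exchange formula is complete for $\nu$ if and only if $\nu$ is regular.
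\end{itemize}
\end{thm}

\begin{proof}
$i$) The $\sigma$-fields $\sigma(S_n,N^n)$ decrease to a $\sigma$-field $\cT$ containing $\sigma(S)$. Let $H\in L^1(\PR)$. If $H$ is $\cT$-measurable, then $\PR(H|\cF_n)$ is a function $h_n(S_n)$ for every $n$. Conversely, in that case $H=\lim_nh_n(S_n)$ almost surely, so $H$ is $\cT$-measurable up to null sets. Apply this to the density of the law of $N$ under $u(X_0)\QR$. By Proposition \ref{prop:local}, completeness is equivalent to $\cT=\sigma(S)$ up to $\PR$-null sets.

Let $f$ be integrable and $\cF_m$-measurable, and let $\rho$ be the image of $f\PR$ under $S_m$. Every $\rho\ll\mu_m$ arises in this way. By independence, for $n\geq m$,
\[
\|\PR(f|S_n,N^n)\|_{L^1}=\|\rho*\mu_{m,n}\|,\qquad\|\PR(f|S)\|_{L^1}=\|\rho*\mu_{m,\infty}\| .
\]
The first quantity tends to $\|\PR(f|\cT)\|_{L^1}$ by backward martingale convergence. By density, the criterion holds if and only if $\|\PR(f|\cT)\|_{L^1}=\|\PR(f|S)\|_{L^1}$ for all $f\in L^1(\PR)$. This is true when $\cT=\sigma(S)$. Conversely, for $B\in\cT$ the choice $f=\one_B-\PR(B|S)$ gives $f=0$.

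$ii$) The variables $\sm(N_n-N_m)$ converge in total variation as $n\to\infty$, so \eqref{eq:crit} holds. A solution is locally absolutely continuous. If it is carried by finite configurations, then $N=N_n$ for some $n$. Since $\PR_n\le e^{\nu(E)}\PR$, the law of $N$ is absolutely continuous with respect to $\PR$. Now use $i$) and Corollary \ref{cor:direct}.

$iii$) Regularity implies completeness by Theorem \ref{thm:main}. Conversely, assume completeness. The event
\[
B=\{\sm(N_n)\in Z\text{ for infinitely many }n\}
\]
belongs to $\cT$, so $B=\{S\in V\}$ almost surely for some Borel set $V$. Choose $\nu_1\le\nu$ with $\bar\nu_1=\phi\,dx$. By \eqref{eq:mecke}, the law of $N+\delta_z$ under $\PR(dN)\,\nu_1(dz)$ is absolutely continuous with respect to $\PR$. As $Z$ is Lebesgue-null, $N+\delta_z\notin B$ for almost every $(N,z)$. Therefore $(\mu*\phi)(V)=0$.

On the other hand, $\mu*\phi$ has a positive density at every Lebesgue density point of $\{d\mu/dx>0\}$. So $\mu\ll\mu*\phi$, and $\PR(B)=\mu(V)=0$. Hence $\PR(\sm(N_n)\in Z)\to0$, and $\nu$ is regular.
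\end{proof}

Thus, when $\mu$ is absolutely continuous, regularity is exactly the condition under which completeness survives the addition of any finite jump measure.

The next statement is more elementary, but it needs no hypothesis on $\nu$. A \emph{$\delta$-exchange} is a Markov kernel $M$ on $\cN$ such that $\PR M=\PR$ and, under $\PR(dN)M(N,d\tilde N)$, the configurations $N$ and $\tilde N$ differ by finitely many atoms and $|S(N)-S(\tilde N)|\le\delta$.

\begin{prop}\label{prop:approx}
Let $\nu$ be any jump measure, and let $\QR\ll\PR$ be a probability on $\cN$. Then $\delta_0\otimes\QR\in\Rec_0(\nu)$ if and only if
\[
\varepsilon(\delta):=\sup\{\|\QR M-\QR\|:M\text{ a }\delta\text{-exchange}\}\longrightarrow0\qquad\text{as }\delta\to0 .
\]
\end{prop}

\begin{proof}
($\Rightarrow$) Here $\QR=h(S)\PR$. Kernels contract total variation, so by approximation in $L^1(\mu)$ we may assume that $h$ is bounded and Lipschitz. Then $\|\QR M-\QR\|\le\delta\,\mathrm{Lip}(h)$.

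($\Leftarrow$) Write $\QR=H\PR$. Partition $\RD$ into cubes of diameter $\delta$ with $\mu$-null boundaries, and let $[w]$ be the cube containing $w$. Conditioning $\PR$ on $([S_n],N^n)$ defines a $\delta$-exchange, so
\[
\|H-\PR(H\,|\,[S_n],N^n)\|_{L^1}\le\varepsilon(\delta).
\]
If $f$ is bounded and $\cF_m$-measurable, then for $n\geq m$ we have $\PR(f\,|\,[S_n],N^n)=\PR(f\,|\,[S_n])$. This converges to $\PR(f\,|\,[S])$ in $L^1$, because $[S_n]=[S]$ eventually, almost surely. By density the same convergence holds for $H$. So $H$ is within $\varepsilon(\delta)$ of a function of $S$, for every $\delta$.
\end{proof}

\subsection{Different classes with the same invariants}

One might hope that exact cycles, or at least some other short-time data, determine the class of every L\'evy process, as they do for the random walks of \cite{CL}. This is not the case.

\begin{thm}\label{thm:counter}
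There are numbers $a_j\in[2^{-j},2^{1-j}]$, $j\ge1$, such that the driftless subordinators with L\'evy measures
\[
\sum_{j\ge1}\delta_{a_j}\qquad\text{and}\qquad\delta_{a_1}+\sum_{j\ge1}\delta_{a_j}
\]
have equivalent laws on $[0,1]$ and the following properties.
\begin{itemize}
\item[$i$)] Their jump measures have the same cycles. In particular each process satisfies the exchange formula of the other.
\item[$ii$)] They have the same bridges over every time interval of length at most $1/6$.
\item[$iii$)] They do not have the same bridges over $[0,1]$.
\end{itemize}
\end{thm}

The proof is in the Appendix. The position at a small time reveals how many jumps of each size have occurred, whereas the position at time $1$ does not. We choose the $a_j$ at random and use a transversality argument of the kind given by Peres and Solomyak \cite{PS} for Bernoulli convolutions.

\section{Appendix}

\begin{proof}[Proof of Step 2 in Theorem \ref{thm:main}]
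Let $A\in\mathfrak A$ have second index $m$. Write $a_n=a_n^{\one_A}$ for $n\ge m$, and $a=a_m$. Take a nonnegative $\alpha\in C^1_c(\RD)$ whose support lies in the open set $\{a>0\}$. Choose $j\ge m$ so large that the closed $1/j$-neighbourhood of this support also lies in $\{a>0\}$. Below, $C$ denotes constants independent of $n$, $w$ and $x$. We have
\begin{equation}\label{eq:alpha}
\alpha(w)\le Ca(w),\qquad|\alpha(w-x)-\alpha(w)|\le C|x|\,a(w)\qquad(w\in\RD,\ |x|\le1/j).
\end{equation}
For $L>0$ put
\[
f=\one_A\ \frac{\alpha}{a}(S_m)\ \one_{\{|S_j-S_m|\le L\}} .
\]
Under $f\PR$, the variable $S_j$ has the compactly supported density $\beta=\alpha*\tau$, where $\tau$ is the restriction of $\mu_{m,j}$ to the closed ball of radius $L$. For $n>j$, the density of $S_n$ is $\beta_n=\beta*\mu_{j,n}$. Since $\tau*\mu_{j,n}\le\mu_{m,n}$, convolving \eqref{eq:alpha} gives
\begin{equation}\label{eq:beta}
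\beta_n(w)\le Ca_n(w),\qquad|\beta_n(w-x)-\beta_n(w)|\le C|x|\,a_n(w)\qquad(|x|\le1/j).
\end{equation}
The variable $R=S_n-S_j$ is the compensated sum of the jumps in $E_n\setminus E_j$. The Mecke formula gives
\begin{align*}
w\,\beta_n(w)&=\PR\big((w-R)\beta(w-R)\big)+\PR\big(R\,\beta(w-R)\big)\\
&=\PR\big((w-R)\beta(w-R)\big)+\int_{E_n\setminus E_j}x\,\big(\beta_n(w-x)-\beta_n(w)\big)\,\nu(dt,dx).
\end{align*}
The first term has norm at most $C\beta_n(w)$, because $\beta$ has compact support. By \eqref{eq:beta}, the second has norm at most $Ca_n(w)\int_{\{|x|\le1\}}|x|^2d\nu$. Hence $|w|\beta_n(w)\le Ca_n(w)$, and
\[
\QR\big(f\,|S_n|\big)=\int|w|\,\beta_n(w)\,h_n(w)\,dw\le C\int a_n(w)\,h_n(w)\,dw=C\,\QR(A)\le C .
\]

Finally, $a(S_m)>0$ $\QR$-a.s.\ on $A$, and $\QR(\Omega_*)=1$. So, varying $A$, $\alpha$ and $L$, countably many of the sets $\{f>0\}$ cover $\cN$ up to a $\QR$-null set. Given $\varepsilon>0$, some finite sum $\tilde f$ of such functions and some $\theta>0$ satisfy $\QR(\tilde f<\theta)\le\varepsilon$. For all large $n$ and all $\ell>0$ we then have $\QR(|S_n|>\ell)\le\varepsilon+C/(\theta\ell)$, with $C$ depending only on $\tilde f$. This proves tightness.
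\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
$i$) Let $\rho\le\bar\nu$ be infinite, with $\rho^{*k}$ absolutely continuous. The jump sizes are the superposition of independent Poisson processes with intensities $\rho$ and $\bar\nu-\rho$. On the event that the first has at least $k$ points of norm larger than $1/n$, the law of $S_n$ is absolutely continuous. The probability of this event tends to $1$.

$ii$) Given the number and the directions of the jumps in $E_n$, their lengths are independent and absolutely continuous. So the law of $S_n$ is absolutely continuous on the event that these directions span $\RD$. It remains to see that the jumps span $\RD$ almost surely.

The linear span of the jumps of $N^m$ decreases with $m$, and so is eventually equal to some subspace $H$. By Kolmogorov's zero-one law $H$ is deterministic. Only finitely many jumps lie outside $H$, so $\bar\nu(\RD\setminus H)<\infty$ and $H=\RD$.
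\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $a_j=2^{-j}U_j$, where the $U_j$ are independent and uniform on $[1,2]$. We show that almost every choice works. Let $n_j(t)$ be the number of jumps of size $a_j$ up to time $t$. For the first subordinator the $n_j(t)$ are independent Poisson variables of mean $t$, whatever $U$ is, and $X_t=\sum_ja_jn_j(t)$. On $[0,t]$ the second subordinator has density $e^{-t}2^{n_1(t)}$ with respect to the first. So the two have the same bridges over $[0,t]$ if and only if $n_1(t)$ is almost surely a function of $X_t$.

\smallskip
$i$) Almost surely the $a_j$ are linearly independent over the rationals. Then the number of jumps of size $a_1$ in a finite configuration $\eta$ is a function of $\sm(\eta)$. So the two measures $\lambda$ differ by a factor which is a positive function of $\sm$, and they have the same cycles.

\smallskip
$ii$) Let $\mathcal S$ be the set of sequences $k$ of nonnegative integers such that $k_1+\dots+k_J\le J/5$ for all large $J$. By the law of large numbers, $(n_j(1/6))_j\in\mathcal S$ almost surely. Since $\sum6^{-(k_1+\dots+k_J)}=(6/5)^J$, the number of $J$-tuples with sum at most $J/5$ is at most $6^{J/5}(6/5)^J\le1.8^J$. For $k\in\mathcal S$ and large $J$,
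\[
0\le\sum_{j>J}a_jk_j\le\tfrac25(J+2)\,2^{-J}\le J2^{-J}.
\]

Fix $k\in\mathcal S$ and $i\ge1$. For $J\ge i$, let $B_{i,J}$ be the event that some $J$-tuple $k'$ with sum at most $J/5$ and $k'_i\ne k_i$ satisfies
\[
\Big|\sum_{j\le J}a_j(k'_j-k_j)\Big|\le J2^{-J}.
\]
For a given $k'$ and given $(U_j)_{j\neq i}$, this confines $U_i$ to an interval of length at most $2^{i+1}J2^{-J}$. So $B_{i,J}$ has probability at most $2^{i+1}J\,0.9^J$, and $\bigcup_i\liminf_JB_{i,J}$ is a null event. Outside it, no other element of $\mathcal S$ has the same sum $\sum_ja_jk_j$ as $k$.

By Fubini's theorem, for almost every $U$ the map $k\mapsto\sum_ja_jk_j$ is injective on a Borel set which carries the law of $(n_j(1/6))_j$. By the Lusin--Souslin theorem, $n_1(1/6)=\Phi(X_{1/6})$ almost surely for a Borel function $\Phi$. For $t<1/6$ this reads $n_1(t)+n'=\Phi(X_t+x')$, where the increments $(n',x')$ over $(t,1/6]$ are independent of the past. Fixing a typical value of $(n',x')$ shows that $n_1(t)$ is a function of $X_t$. Stationarity of the increments gives the claim for every interval of length at most $1/6$.

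\smallskip
$iii$) Let $\mu^\circ$ be the law of $X^\circ=\sum_{j\ge2}a_jn_j(1)$ for given $U$. Let $\tilde X^\circ$ be a copy built from the same $U$ and independent counts. Two independent Poisson variables of mean $1$ coincide with probability at most $1/e$. So the two sequences of counts first differ at the index $i\geq2$ with probability at most $e^{2-i}$. Given the counts, if they differ at $i$, the probability over $U$ that $|X^\circ-\tilde X^\circ|\le\varepsilon$ is at most $2^{i+1}\varepsilon$. Writing $\mathbf E$ for the expectation over $U$, we obtain
\[
\mathbf E\int\Big(\frac{\mu^\circ([x-\varepsilon/2,x+\varepsilon/2])}{\varepsilon}\Big)^2dx\le\frac1\varepsilon\,\mathrm{Prob}\big(|X^\circ-\tilde X^\circ|\le\varepsilon\big)\le\sum_{i\ge2}2^{i+1}e^{2-i}<\infty .
\]
By Fatou's lemma, for almost every $U$ these smoothings of $\mu^\circ$ are bounded in $L^2$ along a sequence $\varepsilon\to0$. Hence $\mu^\circ$ has a density. Let $V$ be the set where it is positive.

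A Poisson law shifted by one is absolutely continuous with respect to the original law, so $\mu^\circ*\delta_{a_j}\ll\mu^\circ$ for $j\ge2$. Thus $V+w\subset V$, up to a null set, for every finite sum $w$ of such $a_j$. These sums are dense in $[0,\infty)$, and $w\mapsto\Leb((V_0+w)\setminus V)$ is continuous for every bounded Borel set $V_0\subset V$. So the inclusion holds for all $w\ge0$, and in particular $\mu^\circ*\delta_{a_1}\ll\mu^\circ$. These two measures are the laws of $X_1$ given $n_1(1)=1$ and given $n_1(1)=0$. They are not mutually singular, so $n_1(1)$ is not a function of $X_1$.
\end{proof}

\end{document}
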